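\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Fitt}{\operatorname{Fitt}}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
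\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Global Hurwitz--Brill--Noether Theory via Orbifold Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C \to \pp^1$ be a general cover of degree $k$. A theorem of E.~Larson, H.~Larson, and Vogt describes the singularities, classes, irreducible components, and monodromy of the Brill--Noether splitting loci of $C$. We give a short proof of the whole theorem. The main observation is that a line bundle on a chain of elliptic curves pushes forward to a direct sum of line bundles on a chain of orbifold lines, and that every deformation of this direct sum is again a pushforward. No limit linear series or tableaux are needed, and the earlier dimension and smoothness theorems come out of the same argument.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
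\tableofcontents

\section{Introduction}

Brill--Noether theory describes the maps from a curve $C$ to projective space through the loci $W^r_d(C) \subseteq \Pic^d(C)$ of line bundles with at least $r+1$ sections. For a general curve, their dimensions, singularities, classes, components, and monodromy have been known since the 1980s (see \cite{acgh, eh}). A curve that comes with a map of low degree to $\pp^1$ is not general, and so one asks:

\begin{question*}
What replaces these theorems for a general cover $f \colon C \to \pp^1$ of degree $k$ and genus $g$?
\end{question*}

Pflueger \cite{pf17} and Jensen--Ranganathan \cite{jr} found the dimension of $W^r_d(C)$ for such a curve. In 2019, H.~Larson \cite{hl} and Cook-Powell--Jensen \cite{cpj} saw that one should instead sort line bundles by their pushforwards. For $\vec e = (e_1 \leq \cdots \leq e_k)$, put $\O(\vec e) = \bigoplus \O_{\pp^1}(e_i)$, $\chi = \chi(\O(\vec e))$, and $u(\vec e) = h^1(\End \O(\vec e))$. The \defi{splitting locus} is
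\[W^{\vec e}(C) = \{L \in \Pic^{g - 1 + \chi}(C) : h^1((f_*L)(m)) \geq h^1(\O(\vec e)(m)) \text{ for all } m\}.\]
Here and below, a condition $h^1 \geq r$ on a family means the closed subscheme cut out by the Fitting ideal $\Fitt_{r-1}$ of the first higher direct image.

The class of this locus involves the affine symmetric group $\tilde S_k$. Let $\tau$ be the involution of $\{1, \ldots, k\}$ that reverses each maximal interval on which $i \mapsto e_{k+1-i}$ is constant. Define $w(\vec e) \in \tilde S_k$ by
\begin{equation} \label{we}
w(\vec e)(i) = \chi + 1 - \tau(i) - k e_{k+1-i} \qquad (1 \leq i \leq k).
\end{equation}
This is the permutation of \cite[Theorem 1.4]{llv}. Write $R(w)$ for the number of reduced words for $w$.

\begin{thm} \label{main}
Assume that the characteristic is zero or greater than $k$. Let $f \colon C \to \pp^1$ be a general cover of degree $k$ and genus $g$, let $\vec e$ be any splitting type, and set $\rho' = g - u(\vec e)$.
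\begin{enumerate}
\item[(1$'$)] $W^{\vec e}(C)$ is nonempty exactly when $\rho' \geq 0$, and then has pure dimension $\rho'$.
\item[(2$'$)] $W^{\vec e}(C)$ is normal and Cohen--Macaulay. Each of its singular points lies on a splitting locus $W^{\vec e'}(C) \subset W^{\vec e}(C)$ of codimension at least $2$.
\item[(3$'$)] The cohomology class of $W^{\vec e}(C)$ is $\dfrac{R(w(\vec e))}{u(\vec e)!} \cdot \theta^{u(\vec e)}$.
\item[(4$'$)] If $\rho' > 0$, then $W^{\vec e}(C)$ is irreducible.
\item[(5$'$)] If $\rho' \geq 0$, then exactly one component of the universal splitting locus $\W^{\vec e}$ dominates the Hurwitz space $\H_{k,g}$.
\end{enumerate}
\end{thm}

Part (1$'$) is due to H.~Larson \cite{hl} and Cook-Powell--Jensen \cite{cpj, cpj2}, and the smoothness of the open strata is proved in \cite{hl}. Parts (2$'$)--(5$'$) are the main theorem of E.~Larson, H.~Larson, and Vogt \cite[Theorems 1.2 and 1.4]{llv}. Their proof builds on \cite{hl}, and its core is a regeneration theorem, proved by counting equations on a space of nested limit linear series with the help of $k$-core tableaux.

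Since then, Farkas--Feyzbakhsh--Rojas \cite{ffr} have reproved the formula for $\dim W^r_d(C)$ using K3 surfaces. Pflueger \cite{pf26} has given a short proof of the upper bound in (1$'$) using \emph{transmission loci} on twice-marked curves. Aggarwal \cite{agg} has extended Theorem~\ref{main} to these loci, again regenerating by limit linear series and proving smoothness by a separate argument. H.~Larson and Vogt \cite{lv} use these regeneration theorems to study the monodromy further.

Our purpose is to give a much shorter proof of Theorem~\ref{main}. It assumes none of the results just listed.

\subsection{Overview of Techniques}
As in \cite{llv}, we degenerate $C$ to a chain $X$ of elliptic curves whose nodes differ by $k$-torsion. The new step is to map $X$ to a chain of \emph{orbifold} lines $[\pp^1/\mu_k]$. At each node, the pushforward of a line bundle $L$ is the regular representation of $\mu_k$. Its weights are distinct, so the gluing is diagonal. This has two consequences.
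\begin{itemize}
\item The pushforward is a sum of line bundles. It can therefore be smoothed one summand at a time, and the result is read off by multiplying affine permutations.
\item The deformation space of the pushforward is a product over the components. A computation in genus one then shows that all its deformations come from deformations of $L$.
\end{itemize}
Together these give regeneration and the analog of the Gieseker--Petri theorem at once (Theorem~\ref{regen}).

Sections~\ref{sec:degen} and~\ref{sec:lim} set up the degeneration. In Section~\ref{sec:central}, a single recursion of ideals gives reducedness and Cohen--Macaulayness on the central fiber. Section~\ref{sec:regen} proves regeneration, and Section~\ref{sec:normal} deduces (1$'$)--(4$'$). Section~\ref{sec:mon} proves (5$'$).

Several ideas are borrowed. The loci $W^w$, the permutation attached to a line bundle, and the set-theoretic description of $W^w$ on a chain are Pflueger's \cite{pf26}, extending \cite{cpj2, llv}. Lemma~\ref{essential} is a form of Fulton's essential set \cite{fu92}. The induction for Cohen--Macaulayness appears in \cite{llv}; it is the vertex decomposition of a subword complex \cite{km}, and our use of it on ideals is modeled on \cite{kmy, kn}. Proving smoothness through the map $H^1(\O_C) \to H^1(\End f_*L)$ is the approach of \cite{hl}. Orbifold targets for admissible covers come from \cite{acv}, and splitting on orbifold lines and on chains is studied in \cite{mt}. Finally, Section~\ref{sec:mon} follows the plan of \cite[Section 10]{llv}: reduce by braid moves to genus $2$ and $3$, and test on rational nodal curves. There, Theorem~\ref{regen} removes the case analysis, and a formula for the relevant differentials removes the elimination.

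\begin{rem}[The ground field]
We work over an algebraically closed field $K$, with $k \geq 2$ and $g \geq 1$; the other cases are trivial. The space $\H_{k,g}$ of separable covers is smooth, and it is irreducible in characteristic zero or greater than $k$ \cite{fu69}. In every characteristic we prove (1$'$)--(4$'$) for one component of $\H_{k,g}$, and we prove (5$'$) for that component whenever the characteristic does not divide $k$. This is the same generality as \cite[Remark 1]{llv}.
\end{rem}

\section{The Degeneration} \label{sec:degen}

A \defi{chain} is a stable twice-marked curve $X = C^1 \cup_{p^1} \cdots \cup_{p^{n-1}} C^n$, where the $C^i$ are irreducible and the marked points are $p = p^0 \in C^1$ and $q = p^n \in C^n$. We allow $n = 1$. A chain is \defi{admissible} if $p^{i-1} - p^i$ has order exactly $k$ in $\Pic C^i$ for every $i$. In that case $C^i$ carries a function $f^i$ with divisor $k(p^{i-1} - p^i)$. Since the order is exact, $f^i$ is not a power with exponent the characteristic, so $df^i \neq 0$.

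Chains form an open substack of $\overline{\M}_{g,2}$. On its universal curve we have the marked sections $\fp, \fq$, and Cartier divisors $T_m$ for $0 < m < g$, where $T_m$ is swept out by the subcurves $C^{i+1} \cup \cdots \cup C^n$ of genus $m$. The divisor
\[D = \fp - \fq - \textstyle\sum_m T_m\]
restricts to the class $p^{i-1} - p^i$ on each $C^i$.

\begin{lem} \label{smoothH}
Admissible chains form a smooth locally closed substack $\H \subset \overline{\M}_{g,2}$. At each point of $\H$, the smoothing parameters of the nodes are part of a system of \'etale coordinates.
\end{lem}

\begin{proof}
The bundle $\O(kD)$ gives a section $\sigma$ of the relative $\Pic^0$. Orders can only drop under specialization, so $\H$ is open in the zero locus of $\sigma$. It suffices to show that $d\sigma$ maps the deformations of $X$ that preserve all nodes onto $H^1(\O_X) = \bigoplus H^1(\O_{C^i})$.

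Let $\Theta$ be the sheaf of derivations of $\O_{C^i}$ vanishing at $p^{i-1}$ and $p^i$. Regluing $C^i$ by a cocycle $v$ in $\Theta$ changes the trivialization $f^i$ by the cocycle $v(f^i)/f^i$. The map $\Theta \to \O_{C^i}$ given by $v \mapsto v(f^i)/f^i$ is nonzero. Its cokernel has finite support, so it is surjective on $H^1$.
\end{proof}

Fix a smooth admissible curve $(E, p, q)$ of genus one. If the characteristic does not divide $k$, we make this choice as follows. Let $\zeta$ be a primitive $k$th root of unity, and let $N$ be $(\pp^1, 0, \infty)$ with $1$ glued to $\zeta^{-1}$. Then $N$ is admissible, and we take $E$ in the same component of $\H$ as $N$.

Let $X_g$ be the chain of $g$ copies of $E$, and let $\H_g$ be the component of $\H$ containing it. Write $\H_g^{\mathrm{ct}} \subseteq \H_g$ for the open locus of chains of smooth curves.

\begin{defin}
A \defi{smoothing} of $X \in \H_g^{\mathrm{ct}}$ is a family $\X \to B = \Spec K[[t]]$ in $\H_g$, with central fiber $X$ and regular total space, such that $B \to \H_g$ is dominant.
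\end{defin}

Smoothings exist: send the coordinates of Lemma~\ref{smoothH} to algebraically independent power series of order one.

\section{Line Bundles and Affine Permutations} \label{sec:lim}

The group $\tilde S_k$ consists of the bijections $w \colon \zz \to \zz$ with $w(i + k) = w(i) + k$ and $\sum_{i=1}^k (w(i) - i) = 0$. We use the following standard facts \cite[Sections 1.4, 3.3, and 8.3]{bb}.
\begin{itemize}
\item It is a Coxeter group. The generator $s_j$, for $j \in \zz/k\zz$, exchanges $i$ and $i+1$ for all $i \equiv j$.
\item The length $\ell(w)$ counts pairs $i < i'$ with $w(i) > w(i')$, up to translation by $(k,k)$. We have $\ell(s_j w) > \ell(w)$ if and only if $w^{-1}(j) < w^{-1}(j+1)$.
\item If $\ell(s_j w) < \ell(w)$, then each reduced word for $w$ has a subword that is a reduced word for $s_j w$ (the exchange property).
\item Any two reduced words for $w$ are linked by \defi{braid moves}: $s_i s_j \leftrightarrow s_j s_i$ for $i - j \not\equiv 0, \pm 1$, and, when $k \geq 3$, $s_j s_{j+1} s_j \leftrightarrow s_{j+1} s_j s_{j+1}$.
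\end{itemize}
An element $w$ is determined by its rank function
\[r_w(a, b) = \#\{i < a : w(i) > b\}.\]

Let $X$ be an admissible chain of smooth curves $C^i$ of genus $g_i$, and put $J(X) = \prod \Pic^{g_i}(C^i)$. For $L = (L^1, \ldots, L^n) \in J(X)$, let $L(b_0, \ldots, b_n)$ be the line bundle on $X$ whose restriction to $C^i$ is $L^i(b_i p^i - b_{i-1} p^{i-1})$. In particular, $L(a,b) = L(bq - ap)$ on a smooth curve.

\begin{defin}
The closed subscheme $W^w(X) \subseteq J(X)$ is defined by the conditions
\[h^1(L(b_0, \ldots, b_n)) \geq r_w(b_0, b_n) \qquad \text{for all } b_0, \ldots, b_n \in \zz.\]
\end{defin}

These twists are the restrictions of the twists by integer combinations of $\fp$, $\fq$, and the $T_m$. Fitting ideals commute with base change, so the $W^w(X)$ are the fibers of a proper morphism $\W^w \to \H_g^{\mathrm{ct}}$.

We need one property of Fitting ideals, which follows from a block triangular presentation. If $F' \to F \to F'' \to 0$ is exact, then
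\begin{equation} \label{fitt}
\Fitt_c(F') \cdot \Fitt_r(F'') \subseteq \Fitt_{c + r}(F) \subseteq \Fitt_{c+r}(F'').
\end{equation}

\begin{lem} \label{essential}
Fix $b_1, \ldots, b_{n-1}$, and write $[a, b]$ for the condition above with $b_0 = a$ and $b_n = b$. The following implications hold scheme-theoretically.
\begin{enumerate}
\item If $w^{-1}$ is increasing on $b' < i \leq b''$, then $[a, b']$ and $[a, b'']$ imply $[a, b]$ for $b' \leq b \leq b''$.
\item If $w$ is increasing on $a' \leq i < a''$, then $[a', b]$ and $[a'', b]$ imply $[a, b]$ for $a' \leq a \leq a''$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M$ be a family of line bundles, and let $M' = M(cp)$ or $M(cq)$ with $c \geq 0$. The map $R^1 M \to R^1 M'$ is surjective, and its kernel is locally generated by $c$ elements. By \eqref{fitt}, $h^1(M') \geq r$ implies $h^1(M) \geq r$, and $h^1(M) \geq r + c$ implies $h^1(M') \geq r$.

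In (1), as $b$ runs from $b'$ to $b''$, the function $r_w(a, b)$ first drops by one at each step and is then constant. So $[a, b]$ follows from $[a, b']$ in the first range and from $[a, b'']$ in the second. In (2), as $a$ increases, $r_w(a,b)$ is first constant and then rises by one at each step, and we conclude in the same way.
\end{proof}

\begin{lem} \label{dictionary}
Let $(C, p, q)$ be smooth and admissible, and let $f$ have divisor $k(p - q)$. Put $w = w(\vec e)$. Then $\ell(w) = u(\vec e)$ and
\begin{equation} \label{rwe}
r_w(1, \chi + mk) = h^1(\O(\vec e)(m)) \qquad \text{for all } m.
\end{equation}
The map $L \mapsto L(1, \chi)$ is an isomorphism of schemes $W^w(C) \simeq W^{\vec e}(C)$.
\end{lem}

\begin{proof}
The sequence $y_i = \tau(i) + k e_{k+1-i}$, for $1 \leq i \leq k$, is strictly decreasing. By \eqref{we}, we have $w(i) = \chi + 1 - y_i$ and $w^{-1}(\chi + 1 - i) = y_i$. So $w$ is increasing on $1 \leq i \leq k$, and $w^{-1}$ is increasing on $\chi - k < i \leq \chi$. Counting inversions gives
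\[\ell(w) = \sum_{1 \leq i < j \leq k} \left\lfloor \frac{y_i - y_j}{k} \right\rfloor = \sum_{1 \leq i < j \leq k} \max(0, e_{k+1-i} - e_{k+1-j} - 1) = u(\vec e).\]
For $1 \leq i \leq k$, the number of $c \geq 1$ with $w(i - ck) > \chi + mk$ is $\max(0, -e_{k+1-i} - m - 1)$. Summing over $i$ gives \eqref{rwe}.

By Lemma~\ref{essential}, $W^w(C)$ is cut out by the conditions $[a, b]$ with $a \equiv 1$ and $b \equiv \chi$ modulo $k$. Since $[a + k, b + k]$ is the same condition as $[a, b]$, we may take $a = 1$. By \eqref{rwe}, these are the conditions defining $W^{\vec e}(C)$.
\end{proof}

\section{The Central Fiber} \label{sec:central}

The $k$ points $\lambda_j = \O_E((j+1)p - jq)$ of $\Pic^1(E)$ are distinct. As $L$ varies in $\Pic^1(E)$, the degree zero bundle $L(j+1, j)$ is trivial only at $\lambda_j$. Its section there does not extend to any nontrivial first-order deformation. Hence
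\begin{equation} \label{genusone}
R^1 L(j+1, j) \text{ is the structure sheaf of the reduced point } \lambda_j.
\end{equation}

Put $s(\lambda_j) = s_j$, and $s(L) = 1$ for all other $L \in \Pic^1(E)$. The \defi{word} of $L \in J(X_g)$ is $s(L^g) \cdots s(L^1)$, with the $1$'s omitted.

\begin{defin}
Let $Z^w_g \subseteq J(X_g)$ be the reduced subscheme of those $L$ whose word has a subword that is a reduced word for $w$.
\end{defin}

A component of $Z^w_g$ is obtained by choosing $\ell(w)$ of the $g$ factors and fixing those coordinates according to a reduced word. The theta class of $J(X_g)$ is the sum of the pullbacks of a point from the $g$ factors. So $Z^w_g$ is nonempty exactly when $g \geq \ell(w)$, has pure codimension $\ell(w)$, and has class
\begin{equation} \label{class}
R(w) \cdot \theta^{\ell(w)} / \ell(w)!.
\end{equation}

\begin{prop} \label{central} \hfill
\begin{enumerate}
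\item $W^w(X_g) \subseteq Z^w_g$ as schemes.
\item $Z^w_g$ is Cohen--Macaulay.
\item $Z^w_g$ is connected if $g > \ell(w)$.
\item $Z^w_g$ is smooth at each of its points whose word is reduced and has length at most $\ell(w) + 1$.
\end{enumerate}
\end{prop}

\begin{proof}
We prove (1)--(3) by induction on $g$. For $g = 1$, only (1) needs an argument. Note that $r_w(b+1, b) = 0$ if and only if $w$ preserves $\zz_{\leq b}$. If this holds for all $b$, then $w = 1$. If it fails only for $b \equiv j$, then $w = s_j$, and $W^w(E) \subseteq \{\lambda_j\}$ by \eqref{genusone}. If it fails for two residues, then $W^w(E)$ is empty.

Now let $g > 1$. Write $L'$ for the restriction of $L$ to $X_{g-1}$. Let $I_w$ be the ideal of $W^w(X_g)$, and let $A_w$ be the ideal of $Z^w_{g-1} \times \Pic^1(E)$. Restricting to $X_{g-1}$ gives exact sequences on $J(X_g)$:
\begin{equation} \label{restrict}
R^1 L^g(b+1, b) \to R^1 L(b_0, \ldots, b_{g-2}, b, b) \to R^1 L'(b_0, \ldots, b_{g-2}, b) \to 0.
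\end{equation}
Near a point with $s(L^g) = 1$, the first term vanishes for all $b$. By induction $I_w \supseteq A_w$, and $A_w$ is the ideal of $Z^w_g$ there. So (1) and (2) hold near such a point.

Next work near a point with $L^g = \lambda_j$, and let $x$ be a local coordinate on $\Pic^1(E)$ at $\lambda_j$. Let $v$ be the shorter of $w$ and $s_j w$. Locally, $Z^w_g$ is the union of $Z^w_{g-1} \times \Pic^1(E)$ and $Z^v_{g-1} \times \{\lambda_j\}$. The exchange property gives $A_v \subseteq A_w$, so the ideal of $Z^w_g$ is
\begin{equation} \label{recursion}
A_w \cap (A_v + (x)) = A_v + x A_w.
\end{equation}
The first term of \eqref{restrict} is $0$ or $\O/(x)$. By \eqref{fitt} and induction, $I_w \supseteq x A_w$. If $b \not\equiv j$, then the first term is $0$ and $r_w(b_0, b) = r_v(b_0, b)$. So $I_w$ contains the equations of $W^v(X_{g-1})$ with $b \not\equiv j$. Since $v^{-1}(j) < v^{-1}(j+1)$, these imply the remaining equations by Lemma~\ref{essential}(1). By induction $I_w \supseteq A_v$, which proves (1).

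If $v = w$, then (2) is immediate from \eqref{recursion}. Otherwise, use the exact sequence
\[0 \to \O/A_w \xrightarrow{\ x\ } \O/(A_v + xA_w) \to \O/(A_v + (x)) \to 0.\]
By induction, each outer term is zero or Cohen--Macaulay of dimension $g - \ell(w)$. Hence so is the middle term.

For (3), we may assume $w \neq 1$. Then $Z^w_g$ is the union of $Z^w_{g-1} \times \Pic^1(E)$ and the sets $Z^{s_j w}_{g-1} \times \{\lambda_j\}$ with $\ell(s_j w) < \ell(w)$. The latter sets are connected by induction. Every curve $\{z\} \times \Pic^1(E)$ with $z \in Z^w_{g-1}$ meets all of them, and there is such a $z$ because $g - 1 \geq \ell(w)$.

For (4), the components of $Z^w_g$ are smooth, so it suffices to see that the point lies on only one. Otherwise its word has length $\ell(w) + 1$, and two different letters can each be deleted to give $w$. Comparing the two results shows that deleting both letters does not change the value of the word. Then the word is not reduced.
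\end{proof}

\section{Regeneration} \label{sec:regen}

\subsection{The orbifold line}
Let $\mu_k$ act on $\pp^1$ by scaling the coordinate $z$, and put $P = [\pp^1/\mu_k]$. A vector bundle on $P$ is just an equivariant bundle on $\pp^1$, and its cohomology is the invariant part of the usual cohomology. Representations of $\mu_k$ are $\zz/k\zz$-graded vector spaces, so taking invariants is exact in every characteristic.

The line bundles on $P$ are the bundles $\O(a, b) = \O(b \cdot \infty - a \cdot 0)$, and $\O(a + k, b + k) \simeq \O(a, b)$. The fibers of $\O(a,b)$ at $0$ and $\infty$ are generated by $z^a$ and $z^b$, so they have weights $a$ and $b$. Counting invariant monomials gives
\begin{equation} \label{monomials}
h^0(\O(a, b)) = \#\{n \in k\zz : a \leq n \leq b\}, \qquad h^1(\O(a, b)) = \#\{n \in k\zz : b < n < a\}.
\end{equation}
Every vector bundle $V$ on $P$ is a sum of line bundles (cf.\ \cite{mt}). Indeed, take the most negative twist of $V$ on $\pp^1$ that has sections, and choose a section that is a weight vector. It spans an equivariant line subbundle, which is a direct summand by Grothendieck's theorem. The weight zero part of a projection onto it is an equivariant projection. Now induct on the rank.

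Let $(C, p, q)$ be smooth and admissible, and let $f$ have divisor $k(p - q)$. Setting $z^k = f$ defines a $\mu_k$-torsor
\[\tilde C = \Spec \bigoplus_{n=0}^{k-1} \O_C(n(p - q)) \cdot z^n \to C,\]
on which the divisor of $z$ is the pullback of $p - q$. The equivariant map $z \colon \tilde C \to \pp^1$ is the same as a finite flat map $\varphi \colon C \to P$ of degree $k$ lifting $f$. We have $\varphi^* \O(a, b) = \O_C(bq - ap)$.

\begin{lem} \label{type}
For each $L \in J(C)$ there is a unique $w \in \tilde S_k$, called the \defi{type} of $L$, such that
\[\varphi_* L \simeq V_w := \bigoplus_{i \in \zz/k\zz} \O(-i, -w(i)).\]
Moreover, $h^1(L(a, b)) = r_w(a, b)$ for all $a,b$, and $h^1(\End V_w) = \ell(w)$.
\end{lem}

\begin{proof}
The fibers of $z$ over $0$ and $\infty$ are $\mu_k$-torsors over $p$ and $q$. So both fibers of $\varphi_* L$ are the regular representation, in which each weight occurs once. This gives the stated form, for some bijection $w$ with $w(i + k) = w(i) + k$. By \eqref{monomials}, $\chi(V_w) = 1 + \frac{1}{k} \sum_{i=1}^k (i - w(i))$. Since $\chi(L) = 1$, we get $w \in \tilde S_k$.

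Again by \eqref{monomials}, $h^1(V_w \otimes \O(a, b)) = r_w(a, b)$, which also gives uniqueness. The summand $\O(j - i, w(j) - w(i))$ of $\End V_w$ contributes to $h^1$ the number of $i' \equiv i$ with $i' < j$ and $w(i') > w(j)$. The total is $\ell(w)$.
\end{proof}

The action of $\varphi_* \O_C$ on $\varphi_* L$ induces a map
\[\alpha_L \colon H^1(C, \O_C) \to H^1(P, \End \varphi_* L).\]
It sends a first-order deformation of $L$ to the resulting deformation of $\varphi_* L$. We call $(C, p, q)$ \defi{versal} if $\alpha_L$ is surjective for all $L \in J(C)$. Twisting by $p$ does not change $\alpha_L$, so this then holds in every degree.

\begin{lem} \label{Eversal}
The curve $E$ is versal, and $L \in \Pic^1(E)$ has type $s(L)$.
\end{lem}

\begin{proof}
By Riemann--Roch, $h^1(L(a, b)) = \max(0, a - b - 1)$, except that $h^1(\lambda_b(b+1, b)) = 1$. This is the rank function of $s(L)$. So the target of $\alpha_L$ is zero unless $L$ is some $\lambda_j$, in which case it has dimension one. In that case $\alpha_L \neq 0$: otherwise the section of $L(j+1, j)$ would extend to every first-order deformation of $L$.
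\end{proof}

\subsection{The regeneration theorem}

\begin{thm}[Regeneration] \label{regen}
Let $X \in \H_g^{\mathrm{ct}}$ be a chain of versal curves $C^1, \ldots, C^n$. Let $\X \to B$ be a smoothing, with geometric generic fiber $C$.
\begin{enumerate}
\item The curve $C$ is versal.
\item Let $L \in J(X)$, and let $w_i$ be the type of $L^i$. Then $L$ extends to a line bundle on $\X$ whose restriction to $C$ has type $w_n \cdots w_1$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: The target.}
Let $\Y \subset (\pp^1)^n \times B$ be the closure of the locus $z_i = t^{i-1} z$ in the generic fiber. It is a regular surface. Its central fiber is a reduced chain of $n$ lines with coordinates $z_1, \ldots, z_n$, where $z_i = \infty$ is glued to $z_{i+1} = 0$. Let $\mu_k$ scale all the $z_i$. Put $\P = [\Y/\mu_k]$, and write $P^1, \ldots, P^n$ for the components of its central fiber.

On $\X$ we have $D = \fp - \fq - \sum_j (j-1) C^j$, and $kD$ is the divisor of a function $f$. Setting $z^k = f$ defines a $\mu_k$-torsor $\tilde \X \to \X$ as above. The divisor of $z_i = t^{i-1} z$ is the pullback of $\fp - \fq + \sum_j (i - j) C^j$, whose positive and negative parts are disjoint. So the $z_i$ define an equivariant morphism $\tilde \X \to \Y$, that is, a morphism $\varphi \colon \X \to \P$. It satisfies $\varphi^* P^i = C^i$, and it restricts on each $C^i$ and on $C$ to the map constructed above. It is finite, and it is flat because $\tilde \X$ is Cohen--Macaulay and $\Y$ is regular.

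\smallskip
\emph{Step 2: The bundle $V = \varphi_* L$ splits, and extends to $\P$.}
The restriction of $V$ to $P^i$ is $V_{w_i}$. At a node, each weight occurs once on each branch. The gluing preserves weights, so it matches summands with summands. Thus $V = \bigoplus_{m=1}^k M_m$, where the line bundle $M_m$ satisfies
\[M_m|_{P^i} = \O(c_{i-1}, c_i), \qquad c_0 = -m, \quad c_i = -(w_i \cdots w_1)(m).\]
A line bundle on the chain is determined by its restrictions to the components. So $M_m$ is the restriction of
\[\O_{\P}\Big(c_n \cdot \infty - c_0 \cdot 0 + \sum_{i=1}^{n-1} c_i (P^{i+1} + \cdots + P^n)\Big),\]
where $0$ and $\infty$ now denote the horizontal divisors $z = 0$ and $z = \infty$. The generic fiber of this bundle is $\O(c_0, c_n)$. Summing over $m$, we get an extension $\V$ of $V$ with generic fiber $V_{w_n \cdots w_1}$.

\smallskip
\emph{Step 3: The map $\alpha_L \colon H^1(\O_X) \to H^1(\End V)$ is surjective.}
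For $m \neq m'$, the bundle $M_m^\vee \otimes M_{m'}$ has nonzero weight at every node. By the normalization sequence, its $H^1$ is the direct sum of the $H^1$'s of its restrictions to the $P^i$. The same holds for $m = m'$, since then all these groups vanish. Therefore $\alpha_L = \bigoplus \alpha_{L^i}$, which is surjective by hypothesis.

\smallskip
\emph{Step 4: Conclusion.}
The cokernels of the maps $\alpha$ are the fibers of a coherent sheaf on the proper $B$-scheme $J(\X/B)$, since top cohomology commutes with base change. By Step 3 this sheaf vanishes on the central fiber, so it is zero. This proves (1).

For (2), suppose we have an extension $\L$ of $L$ and an isomorphism $\varphi_* \L \simeq \V$, both modulo $t^r$. Since $H^2(\O_X) = 0$, we can extend $\L$ modulo $t^{r+1}$. The two extensions $\varphi_* \L$ and $\V$ then differ by a class in $H^1(\End V)$. Changing the extension of $\L$ by $\xi \in H^1(\O_X)$ changes this class by $\alpha_L(\xi)$. By Step 3 we can make the class zero, and then the isomorphism extends as well. Grothendieck's existence theorem now gives a line bundle $\L$ on $\X$ with $\varphi_* \L \simeq \V$.
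\end{proof}

\begin{cor} \label{limit}
Let $C$ be the geometric generic fiber of a smoothing of $X_g$. Then $C$ is versal, and the flat limit of $W^w(C)$ is $W^w(X_g) = Z^w_g$. Consequently, $W^w(C)$ is reduced and Cohen--Macaulay, of pure codimension $\ell(w)$ and class \eqref{class}. It is nonempty exactly when $g \geq \ell(w)$, and it is connected when $g > \ell(w)$.
\end{cor}

\begin{proof}
Theorem~\ref{regen} applies by Lemma~\ref{Eversal}. The flat limit is a closed subscheme of $W^w(X_g)$, and hence of $Z^w_g$ by Proposition~\ref{central}(1). The word of a general point of a component of $Z^w_g$ is a reduced word for $w$. That point is therefore a limit of a bundle of type $w$, which lies in $W^w(C)$. As $Z^w_g$ is reduced, both inclusions are equalities.

In a flat proper family, being reduced and Cohen--Macaulay of a given pure dimension passes from the special fiber to the geometric generic fiber, and cycle classes are compatible with specialization. Connectedness follows from Proposition~\ref{central}(3) and semicontinuity of $h^0(\O)$.
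\end{proof}

\section{Normality and Irreducibility} \label{sec:normal}

Let $\B$ be the smooth stack of rank $k$ vector bundles on $\pp^1$. In the component containing $\O(\vec e)$, let $\Sigma_{\vec e}$ be the closed substack defined by the conditions $h^1(F(m)) \geq h^1(\O(\vec e)(m))$. For any cover, $W^{\vec e}(C)$ is the preimage of $\Sigma_{\vec e}$ under $f_* \colon \Pic(C) \to \B$.

Call a cover \defi{good} if this morphism is smooth, that is, if $H^1(\O_C) \to H^1(\End f_* L)$ is surjective for all $L$. This is an open condition on $\H_{k,g}$, because only $\deg L$ modulo $k$ matters and each $\Pic^d$ is proper.

A versal curve is good. Indeed, let $\pi \colon P \to \pp^1$ be the map given by $z^k$, so that $f = \pi \circ \varphi$. Then $f_* \O_C \to \End f_* L$ factors through $\pi_* \End \varphi_* L \to \End f_* L$. The latter map is an isomorphism away from $0$ and $\infty$, so it is surjective on $H^1$.

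The next statement includes the reducedness conjectured by Eisenbud and Schreyer, first proved in \cite[Corollary 1.3]{llv}.

\begin{prop} \label{universal}
The stack $\Sigma_{\vec e}$ is normal and Cohen--Macaulay, of pure codimension $u(\vec e)$. It is smooth at each of its points $\O(\vec e')$ with $u(\vec e') \leq u(\vec e) + 1$.
\end{prop}

\begin{proof}
Let $\O(\vec e')$ be any point of $\Sigma_{\vec e}$. Choose $g \geq u(\vec e')$, and choose $L \in J(X_g)$ whose word is a reduced word for $w(\vec e')$. Let $C$ be as in Corollary~\ref{limit}. By Theorem~\ref{regen}, $L$ is the limit of a bundle $L_C$ of type $w(\vec e')$. By \eqref{rwe}, $f_* L_C(1, \chi) \simeq \O(\vec e')$.

Since $C$ is good, Lemma~\ref{dictionary} shows that $(W^{w(\vec e)}(C), L_C)$ is a smooth chart for $\Sigma_{\vec e}$ at $\O(\vec e')$, after extending the ground field. This chart is Cohen--Macaulay of codimension $u(\vec e)$. If $u(\vec e') \leq u(\vec e) + 1$, then its flat limit is smooth at $L$ by Proposition~\ref{central}(4), so the chart is smooth at $L_C$.

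Thus the singular locus of $\Sigma_{\vec e}$ is locally covered by finitely many $\Sigma_{\vec e'}$ with $u(\vec e') \geq u(\vec e) + 2$. These have codimension at least $2$ in $\Sigma_{\vec e}$, so Serre's criterion gives normality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1$'$)--(4$'$)]
Let $U$ be the open set of good covers in the component of $\H_{k,g}$ that contains the cover of Corollary~\ref{limit}. Over $U$, the universal locus $\W^{\vec e}$ is smooth over $\Sigma_{\vec e} \times U$. So Proposition~\ref{universal} gives (2$'$) and the dimension statement for every cover in $U$.

It also follows that $\W^{\vec e}|_U \to U$ is flat and proper, with geometrically normal fibers. Hence nonemptiness, the cohomology class, and the number of connected components of the geometric fibers are constant over $U$. Corollary~\ref{limit} and Lemma~\ref{dictionary} compute them on one fiber. This proves (1$'$) and (3$'$). It also proves (4$'$), since a connected normal scheme is irreducible.
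\end{proof}

\section{Monodromy} \label{sec:mon}

From now on the characteristic does not divide $k$. For $\rho' > 0$, part (5$'$) follows from (4$'$). So we consider $\W^w \to \H_g^{\mathrm{ct}}$ with $g = \ell(w)$. Call an irreducible component \defi{horizontal} if it dominates the base. By Corollary~\ref{limit}, the geometric generic fiber consists of $R(w)$ reduced points, and each point of $Z^w_g$ lies on a horizontal component.

\subsection{A single braid move}

\begin{lem} \label{braid}
Let $v = s_i s_j$ with $n := i - j \not\equiv 0, \pm 1$, or let $v = s_j s_{j+1} s_j$ with $k \geq 3$. Put $h = \ell(v)$. Then $\W^v \to \H_h^{\mathrm{ct}}$ has only one horizontal component.
\end{lem}

\begin{proof}
Suppose not. Since $R(v) = 2$, there is then a section $L$ of $\W^v$ over a dense open substack. Define a line bundle of degree $2$ on irreducible curves in $\H_h$ by
\[A = \omega(nq - np) \quad \text{if } h = 2, \qquad A = \omega(-p - q) \quad \text{if } h = 3.\]
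In both cases $h^0(A) \geq 1$.

We first extract from $L$ a point $x$ with $h^0(A(-x)) > 0$. If $h = 2$, then $r_v(i+1, i) = r_v(j+1, j) = 1$. So $L(i+1, i) = \O(x)$ and $L(j+1, j) = \O(y)$ for unique points $x$ and $y$, and $A(-x) = \omega(-y)$ has a section. If $h = 3$, then $r_v(j+2, j) = 2$, so $L(j+2, j) = \O(x)$ for a unique point $x$. Since $r_v(j+1, j+1) = 1$, we get $h^0(A(-x)) = h^1(\O(x + p + q)) \geq 1$.

Consider the open substack of $\H_h$ of irreducible curves with $h^0(A) = 1$. Over it, the unique divisors in $|A|$ form a finite double cover, of which $x$ is a rational section. The base is smooth, so this section extends over all of it. To reach a contradiction, it suffices to find such a curve over a field $F$ whose divisor has no $F$-point.

Take $r_1, \ldots, r_h \neq 0, \infty$ such that the $2h$ points $r_m$ and $r_m/\zeta$ are distinct. Gluing each $r_m$ to $r_m/\zeta$ on $(\pp^1, 0, \infty)$ gives an admissible curve. These curves form an irreducible family. Taking $r_m = t^{-m}$ and letting $t \to 0$ degenerates them to the chain of $h$ copies of $N$. That chain lies in $\H_h$ by our choice of $E$. Since $\H$ is smooth, all these curves lie in $\H_h$.

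They also satisfy $h^0(A) = 1$. For $h = 2$ this is Riemann--Roch, as $n \not\equiv 0$. For $h = 3$, the forms $dz/((z - r_m)(\zeta z - r_m))$ are a basis of $H^0(\omega)$. In suitable trivializations their values at $(p, q)$ are $(r_m^{-2}, 1)$. The three $r_m^2$ are not all equal, so $p$ and $q$ impose independent conditions.

Now let $F = K(a, b)$, with $a$ and $b$ indeterminates. We take the $r_m$ to be the roots of the polynomial $G$ given below. In both cases $G$ is irreducible, separable, and not proportional to $G(\zeta z)$, so we obtain a curve as above, defined over $F$. Suppose $\eta$ is a rational function whose poles away from $0$ and $\infty$ are simple poles at the $r_m$. Then the form
\[\beta = \big(\eta(z) - \eta(\zeta z)\big) \, \frac{dz}{z}\]
has opposite nonzero residues at $r_m$ and $r_m/\zeta$, so it generates $\omega$ at the nodes.

\smallskip
\emph{The case $h = 2$.} Take $G = z^2 + az + b$ and $\eta = z^{n+1}/G$. Then
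\[\beta = \frac{z^n Q \, dz}{G(z) G(\zeta z)}, \qquad Q = (\zeta^2 - \zeta^{n+1}) z^2 + (\zeta - \zeta^{n+1}) a z + (1 - \zeta^{n+1}) b.\]
The three constants are nonzero because $n \not\equiv 0, \pm 1$. So $Q$ is an irreducible quadratic over $F$.

\smallskip
\emph{The case $h = 3$.} Take $G = z^2(z - a) - b(z - 1)$ and $\eta = (z - 1)/G$. Then
\[\beta = \frac{(\zeta - 1) z Q \, dz}{G(z) G(\zeta z)}, \qquad Q = z\big(\zeta(\zeta + 1) z - \zeta^2 - \zeta - 1\big) - a(\zeta z - \zeta - 1).\]
Since $k \geq 3$, we have $\zeta + 1 \neq 0$, so $Q$ is quadratic in $z$. It is linear in $a$. The coefficient of $a$ vanishes only at $z = (\zeta + 1)/\zeta$, where the other term equals $\zeta + 1$. So $Q$ is irreducible in $K[a, z]$, and hence over $F$.

\smallskip
In both cases $\beta$ is a section of $A$ whose divisor is $Q = 0$. This divisor has no $F$-point.
\end{proof}

\subsection{The general case}

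\begin{prop} \label{transitive}
If $g = \ell(w)$, then $\W^w \to \H_g^{\mathrm{ct}}$ has exactly one horizontal component.
\end{prop}

\begin{proof}
The fiber over $X_g$ is the reduced scheme $Z^w_g$, whose points are the reduced words for $w$. Each horizontal component contains one of these points, by properness. At each of them $\W^w$ is unramified over the smooth base, so \'etale locally it is a closed subscheme of the base. Hence each point lies on only one horizontal component. It remains to show that two points related by a braid move lie on a common horizontal component.

Say the move exchanges the two reduced words for an element $v$ as in Lemma~\ref{braid}, in positions $m+1, \ldots, m+h$. For $X \in \H_h^{\mathrm{ct}}$, the chain $X_m \cup X \cup X_{g-m-h}$ lies in $\H_g^{\mathrm{ct}}$, since $\H_h$ is connected. Let
\[\gamma \colon J(X) \to J(X_m \cup X \cup X_{g-m-h})\]
fill in the outer components with the coordinates that our two points share. This defines a morphism of the universal families, and our two points form the set $\gamma(Z^v_h)$.

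Let $C$ be the geometric generic fiber of a smoothing of $X_h$. By Theorem~\ref{regen}, $C$ is versal and carries a bundle $L$ of type $v$. Apply Theorem~\ref{regen} again, now over the ground field of $C$, to the chain $X_m \cup C \cup X_{g-m-h}$. The types of the components of $\gamma(L)$ multiply to $w$. So $\gamma(L)$ lies on a horizontal component of $\W^w$.

By Lemma~\ref{braid}, $L$ is the generic point of the only horizontal component of $\W^v$. It therefore specializes to both points of $Z^v_h$. So the component containing $\gamma(L)$ contains both points of $\gamma(Z^v_h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(5$'$)]
We may assume $\rho' = 0$. With $U$ as in Section~\ref{sec:normal}, the map $\W^{\vec e}|_U \to U$ is then finite and \'etale.

The smooth curves in $\H_g$, together with a function $f$ of divisor $k(p-q)$, form a $\mathbb{G}_m$-torsor over an open substack of $\H_g$. A dense open part of this torsor maps to $U$. By Lemma~\ref{dictionary} and Proposition~\ref{transitive}, the pullback of $\W^{\vec e}$ to this open part is irreducible. Every connected component of $\W^{\vec e}|_U$ surjects onto $U$, so there is only one. Since $\W^{\vec e}|_U$ is smooth, it is irreducible.
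\end{proof}

\end{document}
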